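# Exact Squares from a Random Spiral

Claude

*Autonomous unpublished manuscript*

**Abstract**

Doty proved that a constant-size tile assembly system can be programmed, through tile concentrations alone, to build an exact $n\times n$ square with high probability. We give a short, self-contained proof of this theorem. The assembly grows along one spiral, which returns to a square shape every half turn, so the only task is to stop it at the right moment. A small counter machine carried on the perimeter decides when to stop. Apart from two starting tiles, every tile type is an instance of one of three templates, and the analysis needs only the inequalities of Markov and Chebyshev. The proof covers every $n\ge2$. It also gives a single tile set, independent of the error tolerance, whose failure probability tends to $0$ as $n$ grows.

## 1 Introduction

In Winfree's abstract tile assembly model [12], square tiles attach one at a time to a structure that grows from a seed. When several tile types fit in one location, their concentrations determine how likely each is to be placed. *Tile concentration programming* uses these concentrations as the input to a fixed tile set.

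Becker, Rapaport, and Rémila [2] programmed the expected size of a square in this way. Kao and Schweller [7] obtained approximately the right size with high probability, and Doty [5] obtained exactly the right size. Kundeti and Rajasekaran [8] later studied rectangles of fixed aspect ratio, using a sampling method that avoids binary arithmetic.

The closest work to ours is Doty's. His construction chains together a multistage sampling line, four superimposed binary counters, modules that discard bits, a conversion to octal, a rotation, an octal counter, and filler tiles. Chernoff bounds control both the length of the line and the sampled values.

We replace all of these modules with one spiral, whose tiles are listed in a single table. At most one location is ever available for growth, so there is no order of attachment to analyze, no module to fit inside the square, and no region to fill. We also estimate each number by a *ratio* of two counts. The sample size cancels from this ratio, so it does not have to be controlled precisely.

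Several ideas are borrowed.

- From Doty we take the splitting of $n$ into a constant number of small integers, each recovered exactly by aiming at the midpoint of an interval. The use of $0/1$ concentrations for small $n$ is also his [5, Sections 3 and 7.1].
- Geometrically distributed lengths appear in [2, 7], and tossing a coin until a prescribed number of heads is Haldane's inverse sampling [6].
- The spiral is a variant of zig-zag growth [11, 3].
- Counter machines are classical [9]. Reading data from the bias of a coin is studied in [10, 1], and for counter machines in [4].

The proof uses no result from these works.

Section 2 defines the model. Section 3 states and proves the theorem. Section 4 discusses the costs of the construction and some open questions.

## 2 The Tile Assembly Model and Concentration Programming

A *tile type* is a unit square with a *glue* on each side. A glue has a label and a nonnegative integer strength. Tiles cannot be rotated. A singly-seeded *tile assembly system* (TAS) $\mathcal T=(T,\sigma,2)$ consists of a finite set $T$ of tile types, a seed tile $\sigma$ placed in $\mathbb Z^2$, and the temperature $2$. A tile can attach at an empty location if the glues on which it agrees with its neighbors have total strength at least $2$. The *frontier* of an assembly is the set of locations where some tile can attach. An assembly with empty frontier is *terminal*.

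A *concentration assignment* is a function $\rho:T\to[0,\infty)$. Growth starts from $\sigma$. At each stage, one of the possible attachments (a location together with a tile type $t$) is chosen with probability proportional to $\rho(t)$. This is the process defined in [5, Section 2]. A set $X\subseteq\mathbb Z^2$ *strictly self-assembles in $\mathcal T(\rho)$ with probability at least $p$* if, with probability at least $p$, growth ends in a terminal assembly that occupies a translate of $X$.

## 3 Assembling an Exact Square with $O(1)$ Tile Types

Write $S_n=\{1,\dots,n\}^2$.

**Theorem 3.1.** *For each $\delta>0$ there is a singly-seeded TAS $\mathcal T_\delta=(T,\sigma,2)$ with the following property. For every integer $n\ge2$ there is a concentration assignment $\rho_n$ such that $S_n$ strictly self-assembles in $\mathcal T_\delta(\rho_n)$ with probability at least $1-\delta$.*

*Moreover, one TAS, independent of $\delta$, achieves probability at least $1-2000\,n^{-1/6}$ for every $n\ge2$.*

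Doty's main theorem [5, Theorem 3.1] is the first assertion, restricted to those $n$ that satisfy an explicit condition $n\ge b(n,\delta)$. In the nontrivial case $\delta<1$ we have $b(n,\delta)>2$, so Theorem 3.1 contains his statement.

### 3.1 Idea of the Construction

A spiral adds $2$ to the side of the square in each turn. If each turn also executes one step of a machine, we only need a machine whose running time can be programmed exactly.

Our machine first draws a large random integer $W$. To read a number $v$, it tosses a coin whose odds of tails to heads are $(v+\frac12):1$, until it has seen $W$ heads. The number of tails divided by $W$ is then close to $v+\frac12$, and rounds down to $v$. In this way the machine reads a base $B\approx n^{1/6}$ and the six digits of a number $m\approx n/4$, typically in $O(n^{5/6})$ steps.

It then counts down from $m$, spending two steps on each decrement. To compensate for the random number $t$ of steps already used, it spends only one step on each of the first $t$ decrements. The total is $t+t+2(m-t)=2m$, which does not depend on $t$.

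### 3.2 Running a Counter Machine on a Spiral

A *counter machine* has a finite set of states, including an initial state $q_0$, and a finite set $R$ of registers. Registers hold nonnegative integers and start at $0$. For each state $q$ and each $Z\subseteq R$ there is a finite nonempty *menu* of options. This menu is used when the state is $q$ and $Z$ is the set of registers equal to $0$. There are two kinds of option.

- A *step* $(q',f,e)$, where $f:R\to R$ and $e:R\to\{-1,0,1\}$, changes the state to $q'$. It simultaneously gives each register $x$ the old value of register $f(x)$ plus $e(x)$. We require $f(x)\notin Z$ whenever $e(x)=-1$.
- *Exit $r$*, where $r\ge0$ is an integer, ends the run.

A *setting* assigns a probability distribution to each menu, and so determines a random run. A run consisting of $s$ steps followed by exit $r$ has *size* $2s+r+2$.

**Lemma 3.2.** *For every counter machine there is a singly-seeded TAS $\mathcal T$ with the following property. For every setting there is a $\rho$ such that, for all $n$, $S_n$ strictly self-assembles in $\mathcal T(\rho)$ with probability at least $\Pr[\text{the run has size } n]$.*

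*Proof.* Number the north, east, south, and west sides of a rectangle $0,1,2,3$, modulo $4$. We will lay strips of tiles along these sides in turn, moving clockwise, as in Figure 1.

```
   F→  M→  M→  L→
   L↑  F→  L→  F↓
   M↑  τ   σ   L↓
   F↑  L←  M←  F←
```

*Figure 1: The starting tiles $\sigma,\tau$ and the first five strips. The letters mark first, middle, and last tiles.*

**Cells and heads.** A *cell* is a vector $a\in\{0,1\}^R$, and $\mathbf 0$ is the zero cell. Cells will be displayed on the perimeter, and the value of register $x$ will be the number of them with $a(x)=1$.

A *head* is either a tuple $(q,f,e,Z)$, with components of the kinds above, or an integer between $0$ and twice the largest exit number. An integer head *passes* a cell with no change to either. When the head $(q,f,e,Z)$ passes the cell $a$, they become $(q,f,e',Z')$ and $a'$, where for each $x\in R$,
$$
\begin{aligned}
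a'(x)&=\text{the element of }\{0,1\}\text{ nearest to }a(f(x))+e(x),\\
e'(x)&=a(f(x))+e(x)-a'(x),
\end{aligned}
\tag{3.1}
$$
and $Z'=\{x\in Z: a'(x)=0\}$.

On entering side $d$, a head $h$ is replaced by one of its *successors*, which are defined as follows.

- An integer $j\ge1$ has the one successor $j-1$. The integer $0$ has none.
- If $d\ne0$, a tuple is its own only successor.
- If $d=0$, the tuple $(q,f,e,Z)$ has one successor for each option on the menu of $(q,Z)$. The step $(q',f',e')$ gives $(q',f',e',R)$, and exit $r$ gives the integer $2r$.

**Tile types.** For each side $d$, head $h$, and cell $a$ we use distinct glues $h_d$, $a_d$, $\#_d$ of strength $1$, and $[h]_d$ of strength $2$. For each $d$ and $h$ we include the following tile types *of direction $d$*.

| kind | back | inner | front | outer | one type for each |
|---|---|---|---|---|---|
| first | $\#_{d-1}$ | $[h]_d$ | $h'_d$ | $\mathbf 0_d$ | successor $h'$ of $h$ on entering side $d$ |
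| middle | $h_d$ | $a_d$ | $h'_d$ | $a'_d$ | cell $a$, where $h$ passing $a$ gives $h',a'$ |
| last | $h_d$ | $\#_d$ | $[h]_{d+1}$ | $\mathbf 0_d$ | (a single type) |

For $d=0$, the back, inner, front, and outer sides are west, south, east, and north. For general $d$, turn this picture clockwise through $d$ right angles.

There are two more types. The seed $\sigma$ has glues $\#_0,\#_1,\mathbf 0_2$ on its north, east, and south. The tile $\tau$ has glues $[(q_0,\mathrm{id},0,R)]_0$, $\#_2$, $\mathbf 0_3$ on its north, south, and west. The west of $\sigma$ and the east of $\tau$ share a strength-$2$ glue that is used nowhere else, so growth begins with the domino $\tau\sigma$.

A first tile of direction $0$ whose incoming head $h$ is a tuple corresponds to an option on a menu. Its concentration is the probability of that option. All other concentrations are $1$.

**Geometry.** Call an assembly *ready for side $d$* if it is a filled rectangle whose boundary glues, read clockwise, have the form
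$$
\text{side }d:\ [h]\,w_d\,\#,\qquad
\text{side }d+1:\ w_{d+1}\,\#,\qquad
\text{side }d+2:\ w_{d+2}\,\#,\qquad
\text{side }d+3:\ w_{d+3}.
$$
Here each $w_i$ is a possibly empty word of cells, and the glues on side $i$ have subscript $i$. The domino is ready for side $0$.

Suppose the assembly is ready for side $d$. No empty location has two occupied neighbors, so a tile can attach only at the one exposed strength-$2$ glue, $[h]_d$. The types with this glue facing the right way are exactly the first tiles of direction $d$ with inner glue $[h]_d$. If $h=0$ there are none, and the assembly is terminal. Otherwise one of them starts a strip along side $d$.

While the strip is incomplete, no strength-$2$ glue is exposed, and the next location in the strip is the only empty one with two occupied neighbors. A tile placed there must match both. Matching the exposed head forces a middle or last tile of direction $d$, and the inner glue then determines its type. Thus middle tiles carry the head across $w_d$, rewriting it to a word $w_d'$, and a last tile attaches over the $\#$.

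The assembly is now a rectangle again, and side $d$ reads $\mathbf 0\,w'_d\,\mathbf 0$. The back of the first tile has appended $\#$ to side $d+3$. The front of the last tile has prepended the bracketed current head to side $d+1$. Hence the assembly is ready for side $d+1$.

By induction, the frontier never contains more than one location. The strips add $1$ alternately to the height and the width of the domino, so
$$
\text{after }2j+1\text{ strips the assembly is a }(j+2)\times(j+2)\text{ square.}\tag{3.2}
$$

**Simulation.** A *turn* consists of four strips, starting on side $0$. Its first tile selects an option. Suppose that the first $s$ turns have selected steps, and run the machine through those steps. We claim that:

1. each register $x$ equals the number of perimeter cells with $a(x)=1$;
2. the current head $(q,f,e,Z)$ has the machine's state as $q$ and its set of zero registers as $Z$.

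This holds for $s=0$. Suppose it holds for $s$, and the next turn selects a step $(q',f',e')$ from the menu of $(q,Z)$. During this turn the head passes each of the $8s+2$ existing cells once, and eight zero cells are added.

By (3.1), coordinate $f'(x)$ of each cell is copied into coordinate $x$, with at most one exception. If $e'(x)=1$, the first $0$ encountered is written as $1$. If $e'(x)=-1$, the first $1$ encountered is written as $0$. The required $0$ exists because every register is at most $s$, and the required $1$ exists because $f'(x)\notin Z$. This proves (1). The last component of the head starts as $R$ and loses $x$ exactly when a $1$ is written in coordinate $x$. This proves (2).

The only choices during growth are therefore the choices from the machine's menus, and they are made with the probabilities given by the setting. If exit $r$ is selected after $s$ steps, the remaining strips carry the heads $2r,2r-1,\dots,0$, and growth stops. There are then $4s+2r+1$ strips, so by (3.2) the terminal assembly is a square of side $2s+r+2$. ∎

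### 3.3 Stopping at Exactly the Right Time

For an integer $N\ge3$, let $M_N$ be the following machine, with registers $W,U,V,C,x_0,\dots,x_6$ and initial state Draw. The assignments in a step are simultaneous. Registers and the state are unchanged unless mentioned.

> **Draw.** The options are the exits $0,\dots,N$ and two steps. Both steps perform $U,V,W\leftarrow W+1$. One stays in Draw and the other goes to Read$_0$.
>
> **Read$_i$** ($0\le i\le6$).
> - If $U=0$: set $U\leftarrow W$ and $x_i\leftarrow x_i+1$.
> - Otherwise, if $V=0$: set $U,V\leftarrow W$ and go to Read$_{i+1}$, or to Count if $i=6$.
> - Otherwise there are two options: *heads*, $V\leftarrow V-1$, and *tails*, $U\leftarrow U-1$.
>
> Every step taken from Draw or Read$_i$ also performs $C\leftarrow C+1$.
>
> **Count.**
> - If $x_0=\dots=x_5=0$: the options are the exits $0,1,2,3$.
> - Otherwise, let $i$ be least with $x_i\ne0$. Set $x_i\leftarrow x_i-1$, and $x_j\leftarrow x_6$ for all $j<i$. In the same step, set $C\leftarrow C-1$ if $C>0$, and go to Pause if $C=0$.
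>
> **Pause.** Take one step and return to Count.

**Lemma 3.3.** *For every $n\ge6$ there is a setting under which the run of $M_N$ has size $n$ with probability at least $1-2000\,n^{-1/6}$.*

*Proof.* Write $n-2=4m+r$ with $0\le r\le3$, so that $m\ge1$. Let $B$ be the least positive integer with $B^6>m$. Then $B\ge2$ and $m\ge(B-1)^6\ge B^6/64$. Write $m=\sum_{i=0}^5v_iB^i$ in base $B$, and put $v_6=B-1$. Use the following setting.

- In Draw, go to Read$_0$ with probability $B^{-4}$, and otherwise stay.
- In Read$_i$, the odds of tails to heads are $\mu_i:1$, where $\mu_i=v_i+\frac12$.
- In Count, whenever exits are offered, take exit $r$.

**The run.** Draw ends with $U=V=W$, where $W$ is the number of steps it took. This is a geometric random variable with mean $B^4$.

Read$_i$ begins with $U=V=W$. It tosses its coin until it has seen $W$ heads, and it increments $x_i$ after every $W$th tail. If it sees $F_i$ tails, it therefore ends with $x_i=\lfloor F_i/W\rfloor$, having taken $W+F_i+x_i+1$ steps.

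Suppose that
$$
22BW\le m\qquad\text{and}\qquad |F_i-\mu_iW|<W/2\quad\text{for }0\le i\le6.\tag{3.3}
$$
Then $v_iW<F_i<(v_i+1)W$, so $x_i=v_i$, and Read$_i$ takes at most $W+BW+B\le3BW$ steps. The machine thus enters Count after $t\le22BW\le m$ steps, with $C=t$.

At that moment $x_0,\dots,x_5$ are the base-$B$ digits of $m$, and $x_6=B-1$. Each step taken from Count subtracts $1$ from the number that these digits represent. The first $t$ subtractions take one step each and exhaust $C$. Each of the other $m-t$ is followed by a Pause. The run therefore has
$$
t+t+2(m-t)=2m
$$
steps and ends with exit $r$. Its size is $4m+r+2=n$.

**The probability of (3.3).** A union bound over the first $B^3$ steps of Draw, and Markov's inequality, give respectively
$$
\Pr[W\le B^3]\le\frac1B,\qquad \Pr[22BW>m]\le\frac{22B^5}{m}\le\frac{1408}{B}.
$$
Given $W$, the variable $F_i$ is a sum of $W$ independent geometric variables, each counting the tails before the next head. Each has mean $\mu_i$ and variance $\mu_i(\mu_i+1)=(v_i+1)^2-\frac14<B^2$. Whenever $W>B^3$, Chebyshev's inequality gives
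$$
\Pr\big[\,|F_i-\mu_iW|\ge W/2\ \big|\ W\big]\le\frac{WB^2}{(W/2)^2}\le\frac4B .
$$
Hence (3.3) fails with probability at most $(1+1408+7\cdot4)/B=1437/B$. Since $B^6\ge m+1\ge(n-1)/4\ge n/5$, this is less than $2000\,n^{-1/6}$. ∎

### 3.4 Choice of Parameters

*Proof of Theorem 3.1.* We may assume $\delta<1$. Let $N=\lceil(2000/\delta)^6\rceil$, and let $\mathcal T_\delta$ be the TAS that Lemma 3.2 gives for $M_N$. It does not depend on $n$.

If $2\le n\le N+2$, set Draw to take exit $n-2$ with probability $1$. The run then has size $n$ with certainty. If $n>N+2$, Lemma 3.3 gives a setting under which the run has size $n$ with probability at least $1-2000\,n^{-1/6}\ge1-\delta$. In both cases Lemma 3.2 supplies $\rho_n$.

The same argument with $N=3$ proves the second assertion. ∎

## 4 Conclusion

### 4.1 Costs and Possible Improvements

The construction is designed for a short proof, and its constants are poor. Since glues carry vectors indexed by eleven registers, it has far more tile types than the roughly five thousand reported in [5]. Doty's construction also computes $n$ inside a thin rectangle, which is useful for shapes other than squares. The spiral does not have this property.

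Neither Doty's theorem nor Theorem 3.1 bounds the number of tile types in terms of $\delta$. Our choice of $N$ makes that number polynomial in $1/\delta$, while his construction uses $O(\log(1/\delta))$ types. We can match this order by handling small $n$ in binary.

Let $\ell=\lceil\log_2N\rceil$, and give Draw one more option, leading to a deterministic loader for $n\le N+2$. The loader builds each $x_i=v_i$ in $\ell$ rounds. A round doubles $x_i$, by copying it to $U$ and adding $U$ back one unit at a time, and then adds a bit chosen with probability $0$ or $1$. The loader counts its steps in $C$ and finishes in Count. It has $O(\ell)$ states and takes $O(B+\ell)$ steps, which is at most $m$ once $n$ exceeds a constant multiple of $\ell$. Only exits up to $O(\ell)$ are then needed, and the table in Section 3.2 yields $O(\ell)$ tile types.

### 4.2 Open Questions

**Question 4.1.** *For one fixed TAS, how quickly can the probability of failing to build $S_n$ decrease with $n$?*

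**Question 4.2.** *What is the least number of tile types in a TAS for which this probability tends to $0$?*
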